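# Random variables as Lebesgue integrals: a proof by Pythagoras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagini and Žitković characterized the random variables that are time integrals of square-integrable adapted processes, and they identified the representation of least norm. We give a short proof of both of their main theorems. The key observation is that the candidate representation, frozen at a time $t<T$, is orthogonal to its difference from any actual representation. Pythagoras' theorem then gives the necessity of the criterion, the minimality of the candidate and the uniqueness of the minimizer in one step. No compactness, variational calculus or Hardy inequality is needed.

## 1. The theorems

We use the setting of [BŽ]. Let $(\Omega,\mathcal F,\mathbb P)$ carry a right-continuous filtration $(\mathcal F_t)_{t\in[0,T]}$ with $\mathcal F_0$ trivial. Let $\mathcal P$ be the set of probability measures equivalent to $\mathbb P$. Except in Section 5, all local martingales under measures in $\mathcal P$ are assumed continuous.

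Let $H$ be the space of progressively measurable processes with finite norm $\|\beta\|=(\beta,\beta)^{1/2}$, where
$$(\beta,\gamma)=\mathbb E\int_0^T\beta_u\gamma_u\,du .$$
Reading "predictable" for "progressively measurable" changes nothing in Sections 3 and 4. For an $\mathcal F_T$-measurable random variable $\xi$, put
$$I(\beta)=\int_0^T\beta_u\,du,\qquad \mathcal B(\xi)=\{\beta\in H:\ I(\beta)=\xi\text{ a.s.}\}.$$
We write $\mathcal B_{\mathbb Q}(\xi)$ for the same set formed under $\mathbb Q\in\mathcal P$.

If $M$ is a local martingale on $[0,T]$ under some $\mathbb Q\in\mathcal P$, define $b=b(M)$ and $K=K(M)$ by
$$b_t=\frac{M_0}{T}+\int_0^t\frac{dM_u}{T-u}\quad(t<T),\qquad K_t=\int_0^t\frac{d\langle M\rangle_u}{T-u}\in[0,\infty]\quad(t\le T).$$
Neither process depends on the choice of $\mathbb Q$.

**Theorem A** (strong regularity; [BŽ, Theorem 2.1]). *Let $\xi\in L^1(\mathcal F_T)$ and $M_t=\mathbb E[\xi\mid\mathcal F_t]$. The following are equivalent:*

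- **(A1)** $\mathcal B(\xi)\neq\emptyset$.
- **(A2)** $b\in\mathcal B(\xi)$.
- **(A3)** $b\in H$.
- **(A4)** $\mathbb E K_T<\infty$.

*When they hold:*

- **(a)** *$b$ is, up to a version, the only martingale on $[0,T)$ in $\mathcal B(\xi)$;*
- **(b)** *$b$ is, up to $dt\otimes\mathbb P$-null sets, the unique element of least norm in $\mathcal B(\xi)$.*

For the second theorem, let $\mathcal M(\xi)$ be the set of processes $M$ with $M_T=\xi$ that are local martingales under some measure in $\mathcal P$. Let $\mathcal P^1(\xi)=\{\mathbb Q\in\mathcal P:\mathbb E^{\mathbb Q}|\xi|<\infty\}$. For $\mathbb Q\in\mathcal P^1(\xi)$, put $M^{\mathbb Q}_t=\mathbb E^{\mathbb Q}[\xi\mid\mathcal F_t]$.

**Theorem B** (weak regularity; [BŽ, Theorem 3.1]). *For a real-valued $\mathcal F_T$-measurable $\xi$, the following are equivalent:*

- **(B1)** *$\xi=I(\beta)$ a.s. for a progressively measurable $\beta$ with $\int_0^T\beta_u^2\,du<\infty$ a.s.*
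- **(B2)** *$\mathcal B_{\mathbb Q}(\xi)\ne\emptyset$ for some $\mathbb Q\in\mathcal P^1(\xi)$.*
- **(B3)** *$\int_0^T b_u(M)^2\,du<\infty$ a.s. for some $M\in\mathcal M(\xi)$.*
- **(B4)** *$K_T(M)<\infty$ a.s. for some $M\in\mathcal M(\xi)$.*
- **(B5)** *$\mathbb E^{\mathbb Q}K_T(M^{\mathbb Q})<\infty$ for some $\mathbb Q\in\mathcal P^1(\xi)$.*

## 2. Previous proofs, and what is new

The substance of these theorems lies in two claims. One is *necessity*: the existence of any representation forces (A3) and (A4). The other is *minimality*, statement (b).

**Biagini and Žitković** [BŽ] obtain a minimizer by weak compactness and derive its first-order conditions. They test these on a family of perturbations, show that the finite-variation part of an auxiliary semimartingale vanishes, and identify the minimizer as $b$ by Itô's formula. Theirs is the only proof of the full statements that I know.

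**Bank, Soner and Voß** [BSV, Lemma 5.4] had earlier proved (A1)⇔(A4) for $\xi\in L^2$ in a general filtration, with the condition written as $\int_0^T d\mathbb E[M_t^2]/(T-t)<\infty$. Theirs is the shortest earlier proof of necessity that I know. It combines Fubini's theorem, the projection property of conditional expectation, and a separately proved Hardy inequality [BSV, Lemma 5.5(a)]. It does not give (a) or (b). For sufficiency they invoke their solution of a constrained tracking problem.

Bank and Voß [BV] use backward stochastic Riccati equations to obtain a criterion, an optimal control and a minimal cost for related problems with random coefficients. The recent paper of Nutz and Voss [NV] refers to [BSV] for the criterion.

**What is new** here is the proof, specifically Step 3 below. That step rests on the familiar fact that a square-integrable martingale $\gamma$ satisfies $(\gamma,\delta)=\mathbb E[\gamma_TI(\delta)]$ for $\delta\in H$. This kind of pairing is used in [BSV, Lemma 5.2] to verify the optimality of a control already known to be admissible, and in [DGG, Section 3] for a Lagrangian lower bound.

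We apply the pairing to $b$ *frozen at a deterministic time $t<T$*. The frozen process represents $M_t$ instead of $\xi$, but it lies in $H$ for every $\xi\in L^2$, so no admissibility has to be established first. One line of computation then proves both necessity and minimality. It replaces the whole variational argument of [BŽ]. Compared with a proof assembled from the best parts of [BŽ] and [BSV], it removes the Hardy inequality and the need for separate proofs of necessity and minimality.

The other steps also become shorter.

| Claim | Earlier argument | Here |
|---|---|---|
| Necessity | Variational argument [BŽ], or Hardy's inequality [BSV] | Orthogonality relation (4) |
| Minimality and its uniqueness | Variational argument and strict convexity | The same relation (4) |
| $I(b)=\xi$ | Two integrations by parts and l'Hôpital's rule | One integration by parts |
| (A3)⇔(A4) | Isometry, localization, optional sampling, Fatou's lemma | Isometry |
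| (a) | Differentiating an integral equation | One expectation |
| (B4)⇒(B3) | Two localizations and a second Fubini computation | One localization |

Identity (1), the Tonelli computation in (3), and the change of measure and stopping times in Section 4 are ideas from [BŽ]. They are derived again below, and no result of the cited research papers is assumed.

From stochastic calculus we use only the following textbook facts (see [RY, Chapter IV]):

- the product rule;
- Itô's isometry for bounded deterministic integrands;
- stochastic integrals and brackets commute with stopping;
- a continuous local martingale with constant initial value and $\mathbb E\langle M\rangle_T<\infty$ is a square-integrable martingale.

## 3. Proof of Theorem A

For $t<T$, let $b^{[t]}$ be the process $b$ frozen at time $t$, that is, $b^{[t]}_u=b_{u\wedge t}$ for $u\in[0,T]$.

**Step 1: (A3)⇒(A2)⇒(A1).** For any continuous local martingale $M$, the product rule gives $d\big((T-t)b_t\big)=dM_t-b_t\,dt$. Since $Tb_0=M_0$,
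$$M_t=\int_0^tb_u\,du+(T-t)\,b_t=I\big(b^{[t]}\big),\qquad t<T.\tag{1}$$
On a path with $\int_0^Tb_u^2\,du<\infty$, it follows that $(T-t)b_t\to c:=M_T-I(b)$ as $t\uparrow T$. If $c\neq0$, then $b_t\sim c/(T-t)$, which is not square integrable. Hence
$$\int_0^Tb_u^2\,du<\infty\ \text{ a.s.}\quad\Longrightarrow\quad I(b)=M_T\ \text{ a.s.}\tag{2}$$
This gives (A3)⇒(A2), and (A2)⇒(A1) is trivial.

**Step 2: (A3)⇔(A4).** Each of the four conditions forces $\xi\in L^2$. For (A1), and hence for (A2) and (A3), this follows from $\mathbb E[I(\beta)^2]\le T\|\beta\|^2$. For (A4) it follows from $\langle M\rangle_T\le TK_T$. So we assume $\xi\in L^2$ from now on.

Since $1/(T-u)$ is bounded on $[0,t]$ for each $t<T$, the process $b$ is a martingale on $[0,T)$ with $b_t\in L^2$. Itô's isometry and Tonelli's theorem give, in $[0,\infty]$,
$$\|b\|^2=\int_0^T\left(\frac{M_0^2}{T^2}+\mathbb E\int_0^t\frac{d\langle M\rangle_u}{(T-u)^2}\right)dt=\frac{M_0^2}{T}+\mathbb EK_T.\tag{3}$$

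**Step 3: (A1)⇒(A3), and (b).** Let $\beta\in\mathcal B(\xi)$ and $t<T$. We have $b^{[t]}_u=\mathbb E[b_t\mid\mathcal F_u]$ for every $u\in[0,T]$, and in particular $b^{[t]}\in H$. Since $\beta-b^{[t]}$ is adapted, Fubini's theorem and (1) give
$$\big(b^{[t]},\,\beta-b^{[t]}\big)=\int_0^T\mathbb E\big[b_t\,(\beta_u-b^{[t]}_u)\big]\,du=\mathbb E\big[b_t\,(\xi-M_t)\big]=0.\tag{4}$$
By Pythagoras' theorem,
$$\|\beta\|^2=\|b^{[t]}\|^2+\|\beta-b^{[t]}\|^2\ \ge\ \mathbb E\int_0^t\big(b_u^2+(\beta_u-b_u)^2\big)\,du.$$
Letting $t\uparrow T$, we obtain
$$\|\beta\|^2\ge\|b\|^2+\|\beta-b\|^2 .$$
Thus $b\in H$, and so $b\in\mathcal B(\xi)$ by Step 1. The same inequality shows that every other element of $\mathcal B(\xi)$ has strictly larger norm.

**Step 4: (a).** Let $\beta\in\mathcal B(\xi)$ be a martingale on $[0,T)$. Then $\delta=\beta-b\in H$ is a martingale with $I(\delta)=0$. For $t<T$, Jensen's inequality gives $(T-t)\,\mathbb E\delta_t^2\le\|\delta\|^2$, so $\delta_t\in L^2$. Therefore
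$$0=\mathbb E\big[\delta_t\,I(\delta)\big]=\int_0^T\mathbb E\big[\delta_{u\wedge t}^2\big]\,du\ \ge\ (T-t)\,\mathbb E\delta_t^2 ,$$
and $\beta_t=b_t$ a.s. ∎

## 4. Proof of Theorem B

**(B1)⇒(B2).** Take $d\mathbb Q/d\mathbb P$ proportional to $\big(1+\int_0^T\beta_u^2\,du\big)^{-1}$. Then $\mathbb Q\in\mathcal P$ and $\beta\in\mathcal B_{\mathbb Q}(\xi)$. Also $\xi\in L^2(\mathbb Q)$, because $\xi^2\le T\int_0^T\beta_u^2\,du$.

**(B2)⇒(B5).** This is (A1)⇒(A4) under $\mathbb Q$.

**(B5)⇒(B4).** Take $M=M^{\mathbb Q}$.

**(B4)⇒(B3).** Work under a measure in $\mathcal P$ that makes $M$ a local martingale. For $n\in\mathbb N$, let $N$ be $M$ stopped at
$$\sigma_n=T\wedge\inf\{t:K_t(M)>n\}.$$
By continuity $K_T(N)\le n$. Hence $\langle N\rangle_T\le nT$, and $N$ is a square-integrable martingale. By (3) applied to $N$, we have $\int_0^Tb_u(N)^2\,du<\infty$ a.s. On the event $\{K_T(M)\le n\}$ we have $\sigma_n=T$, and so $b(M)=b(N)$. By (B4), the union of these events has probability one.

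**(B3)⇒(B1).** By (2), we may take $\beta=b(M)$. ∎

## 5. General filtrations

The criterion in [BSV] does not assume that martingales are continuous. The proof above covers that case too, so its brevity does not come from a stronger hypothesis.

**Proposition C.** *Assume only that the filtration is right-continuous and complete. Let $\xi\in L^2(\mathcal F_T)$, and let $M$ be the càdlàg martingale $\mathbb E[\xi\mid\mathcal F_t]$. Define $b$ as before, and put $K_T=\int_{(0,T)}(T-u)^{-1}\,d[M]_u$.*

1. *If $\mathcal B(\xi)\ne\emptyset$, then $M_{T-}=\xi$ a.s.*
2. *If $M_{T-}=\xi$ a.s., then all conclusions of Theorem A hold.*

*Proof.* If $\xi=I(\beta)=\lim_{t\uparrow T}\int_0^t\beta_u\,du$, then $\xi$ is $\mathcal F_{T-}$-measurable. Martingale convergence gives $M_{T-}=\xi$.

For the second claim, note that the product rule behind (1) remains valid, because $T-t$ is continuous and of finite variation. The isometry (3) holds with $[M]$ in place of $\langle M\rangle$ and $\mathbb EM_0^2$ in place of $M_0^2$. For $\xi\in L^2$, the only other use of continuity in Section 3 was the convergence $M_t\to\xi$ in Step 1, which is now the hypothesis. ∎

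The measure $d\mathbb E[M_t^2]$ on $(0,T]$ is the expectation of $d[M]_t$, and its mass at $T$ is $\mathbb E(\xi-M_{T-})^2$. Proposition C therefore shows that $\mathcal B(\xi)\neq\emptyset$ if and only if
$$\int_{(0,T]}\frac{d\mathbb E[M_t^2]}{T-t}<\infty,$$
where an atom at $T$ contributes $+\infty$. This is [BSV, Lemma 5.4].
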